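# Not every graph tangle is a majority vote

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel, Hundertmark and Lemanczyk asked whether every tangle in a graph is induced, by majority vote, by some set of vertices. We show that the answer is no, for every order $k\ge70$. The answer remains no if each vertex may cast a bounded number of votes, and if the tangle extends to order $(1+\varepsilon)k$ for a small fixed $\varepsilon>0$. On the positive side, every $k$-tangle is induced by a multiset of $O(k^3)$ vertices. For $k$-tangles that extend to order $k+b-1$, where $1\le b\le k$, the number of votes per vertex needed in the worst case lies between $\Omega((k/b)^{1/5})$ and $O((k/b)^2)$.

## 1. Introduction

All graphs are finite. A *separation* of a graph $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$. A *$k$-tangle* [10] is a set $\tau$ consisting of exactly one of $(A,B)$ and $(B,A)$ for every separation of order less than $k$, such that
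$$G[A_1]\cup G[A_2]\cup G[A_3]\ne G\qquad\text{for all }(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\tau .$$
It *extends to order $K$* if it is contained in a $K$-tangle of $G$.

A function $w\colon V(G)\to\mathbb R_{\ge0}$ *induces* $\tau$ if $w(A)<w(B)$ for all $(A,B)\in\tau$, where $w(A)=\sum_{v\in A}w(v)$. A vertex set induces $\tau$ if its indicator function does.

Tangles are meant to describe clusters indirectly, so it is a basic question whether there is an actual set of points behind every tangle. Fluck [7] proved that there is one for maximum-submodular connectivity functions, whose tangles correspond to the clusters of a hierarchical clustering. For the original tangles of Robertson and Seymour, the question takes the following form.

**Problem** (Diestel, Hundertmark and Lemanczyk [3, Section 7]; see [1, Problem 1.1]). Is every tangle in a graph induced by a set of vertices?

### Previous results

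All previous results for graphs point towards a positive answer.

- The answer is yes for $k\le3$. Albrechtsen, von Bergen, Jacobs, Knappe and Wollan [1] record the problem as open for all $k\ge4$.
- Elbracht [4] proved it for $(k-1)$-connected graphs with at least $4(k-1)$ vertices.
- Diestel, Elbracht and Jacobs [2] proved it for $k$-tangles that extend to order $2k$.
- Elbracht, Kneip and Teegen [5] proved that every graph tangle is induced by some function with non-negative integer values.
- The authors of [1] showed that the total weight of this function can be bounded in terms of $k$. Their bound comes from a reduction to graphs with $O(3^{k^{k^5}})$ edges.

Outside graphs, there are tangles that are not induced by any weight function [2, 5]; see also [11]. By the theorem of [5], that obstruction cannot occur in graphs.

### New results

**Theorem 1.** For every $k\ge70$ there is a graph with a $k$-tangle that is not induced by any set of vertices.

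Neither bounded multiplicities nor a small linear surplus in the order repairs this failure.

**Theorem 2.** There is an absolute constant $C_0$ such that, for all integers $t,b\ge1$ and $k\ge C_0t^5b$, some graph $G$ has a $k$-tangle that extends to order $k+b-1$ and is not induced by any function $V(G)\to\{0,1,\dots,t\}$.

In particular, the order $2k$ in the theorem of [2] cannot be replaced by $(1+o(1))k$. Polynomially many votes, however, always suffice.

**Theorem 3.** Let $1\le b\le k$. Every $k$-tangle in a graph that extends to order $k+b-1$ is induced by a non-negative integer function with maximum value $O((k/b)^2)$ and total weight $O(k^3/b^2)$. In particular, every $k$-tangle is induced by a multiset of $O(k^3)$ vertices.

Let $t(k,b)$ be the least $t$ such that weights in $\{0,\dots,t\}$ suffice for all $k$-tangles that extend to order $k+b-1$. Theorems 2 and 3 give
$$\Omega\big((k/b)^{1/5}\big)\le t(k,b)\le O\big((k/b)^2\big)\qquad(1\le b\le k).$$
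So bounded multiplicities suffice exactly when the surplus $b$ is linear in $k$.

The proofs of Theorems 1 and 2 use no outside results. The proof of Theorem 3 uses the minimax theorem and two classical results stated in Section 5.

## 2. Building tangles

We specify a tangle by a family of connected sets, as one does with brambles, and add vertices that witness the condition on triples. Vertices indexed by triples also appear in the examples of [2, 5].

Let $H$ be a graph with vertex set $V$, let $1\le r\le|V|$, and put $K=|V|-r+1$. Let $\mathcal C$ be a family of non-empty connected vertex sets of $H$. Let $\mathcal Q$ be a family of cliques of $H$, each with at most three vertices. Assume:

- **(C1)** every $r$-subset of $V$ contains a member of $\mathcal C$;
- **(C2)** for all $C_1,C_2,C_3\in\mathcal C$, not necessarily distinct, some $Q\in\mathcal Q$ meets all three.

Form $G$ from $H$ by adding, for each $Q\in\mathcal Q$, exactly $3K$ new vertices with neighbourhood $Q$. Let $Z$ be the set of new vertices. For $P\subseteq V$, let $Z(P)$ be the set of new vertices with a neighbour in $P$. Given a weight function $w$ on $G$, write
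$$\zeta=w(Z),\qquad \zeta(P)=w(Z(P)).$$

**Lemma 4.** Let $\tau$ consist of the separations $(A,B)$ of $G$ of order less than $K$ for which $B\setminus A$ contains a member of $\mathcal C$. Then $\tau$ is a $K$-tangle.

Moreover, let $N,P\subseteq V$ be disjoint sets with no edge between them, such that $|N|+|P|\ge r$ and $P$ contains a member of $\mathcal C$. Then $\tau$ contains a separation $(A,B)$ of order $|V|-|N|-|P|$ for which $w(A)<w(B)$ is equivalent to
$$w(P)+2\zeta(P)-\zeta>w(N).\tag{1}$$

*Proof.* If $|A\cap B|<K$, then at least $r$ vertices of $V$ lie outside $A\cap B$. By (C1), some member of $\mathcal C$ avoids $A\cap B$. Being connected, it lies in $A\setminus B$ or in $B\setminus A$. These two sets cannot both contain members, because any two members meet a common clique. So $\tau$ contains exactly one of $(A,B)$ and $(B,A)$.

For $i=1,2,3$, let $(A_i,B_i)\in\tau$ and choose a member $C_i\subseteq B_i\setminus A_i$. Take $Q$ as in (C2). Among the $3K$ new vertices with neighbourhood $Q$, some vertex $z$ lies in none of the three sets $A_i\cap B_i$. It has a neighbour in each $B_i\setminus A_i$, so it lies in each of these sets. Hence $z\notin A_1\cup A_2\cup A_3$, and $\tau$ is a tangle.

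For the second statement, define $(A,B)$ by
$$B\setminus A=P\cup Z(P),\qquad A\setminus B=N\cup(Z\setminus Z(P)),\qquad A\cap B=V\setminus(N\cup P).$$
No vertex of $Z(P)$ has a neighbour in $N$, since its neighbourhood is a clique meeting $P$. So $(A,B)$ is a separation, and it has the stated properties. ∎

## 3. The counterexample: proof of Theorem 1

### The graph

Let $\Omega$ be a set of five vertices. Let $V$ be the disjoint union of $\Omega$ and the following sets:

- two sets $N_e$ and $U_e$ of size $2$, for each of the ten pairs $e\subseteq\Omega$;
- a set $U_T$ of size $3$, for each of the ten triples $T\subseteq\Omega$;
- a set $U_0$ of size $k-70$.

Then $|V|=k+5$. We take $r=6$, so $K=k$.

Let $M=\bigcup_eN_e$ and $U=V\setminus(\Omega\cup M)$. The vertices of $\Omega$, $M$ and $U$ have *level* $0$, $1$ and $2$, respectively. Define
$$F(y)=\begin{cases}e&\text{if }y\in N_e,\\ N_e&\text{if }y\in U_e,\\ T&\text{if }y\in U_T,\\ \emptyset&\text{otherwise.}\end{cases}$$
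Every vertex of $F(y)$ has lower level than $y$. Let $H$ be the complete graph on $V$ with all edges $xy$ with $x\in F(y)$ deleted.

Let $\mathcal Q$ consist of the cliques of $H$ that have at most three vertices, at most one of them in $\Omega$. Let $\mathcal C$ consist of three kinds of sets:

1. the one-element subsets of $U$;
2. the $5$-subsets of $M$;
3. the $6$-subsets of $\Omega\cup M$ with at least two vertices in $\Omega$.

Condition (C1) is immediate. Sets of the first two kinds are cliques. A set $C$ of the third kind is the union of the non-empty cliques $C\cap\Omega$ and $C\cap M$. If no edge joined these, then $C\cap\Omega$ would be a pair $e$ and $C\cap M\subseteq N_e$, giving $|C|\le4$. So all members of $\mathcal C$ are connected.

No member is contained in a set $F(x)\cup F(y)$. Indeed, such a set avoids $U$ and has at most four vertices in $M$. It also has at most five vertices in total, because any two triples in $\Omega$ intersect.

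To verify (C2), let $C_1,C_2,C_3\in\mathcal C$. Choose $x_1$ of highest level in $C_1\cup C_2\cup C_3$, say $x_1\in C_1$. Then $x_1\notin\Omega$. Choose $x_2$ of highest level in $(C_2\cup C_3)\setminus F(x_1)$, say $x_2\in C_2$.

- If $x_2\notin\Omega$, choose $x_3\in C_3\setminus(F(x_1)\cup F(x_2))$. The levels of $x_1,x_2,x_3$ are non-increasing, so $\{x_1,x_2,x_3\}\in\mathcal Q$.
- If $x_2\in\Omega$, then $C_2\setminus F(x_1)$ and $C_3\setminus F(x_1)$ lie in $\Omega$. So $C_2$ and $C_3$ are of the third kind, and both differences have at least three elements. They therefore share a vertex $x$, and $\{x_1,x\}\in\mathcal Q$ meets all three sets.

Lemma 4 now gives a graph $G$ and a $k$-tangle $\tau$.

### No set induces the tangle

Suppose that $X\subseteq V(G)$ induces $\tau$, and let $w$ be its indicator function. Put $D=V\setminus X$ and $d=|D\cap\Omega|$. Applying (1) to $(N,P)=(T,U_T)$ and to $(N,P)=(N_e,e\cup U_e)$ gives
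$$|D\cap T|\ge1+\zeta-2\zeta(U_T),\tag{2}$$
$$|D\cap N_e|\ge|D\cap e|-1+\zeta-2\zeta(e\cup U_e).\tag{3}$$
Let $D_0$ be the set of vertices of $D$ with no neighbour in $X\cap Z$. Then
$$|D_0|\le5,\tag{4}$$
since otherwise (1) fails for $N=\emptyset$ and a $6$-set $P\subseteq D_0$.

**The case $\zeta=0$.** By (2), $D$ meets every triple in $\Omega$, so $d\ge3$. Thus $D$ contains at least three pairs $e$. By (3), it meets $N_e$ for each of them. Hence $|D_0|=|D|\ge6$, contradicting (4).

**The case $\zeta\ge1$.** Let $a,\nu,\beta,\gamma$ be the numbers of edges from $X\cap Z$ to $\Omega$, $M$, $\bigcup_TU_T$ and $\bigcup_eU_e$, respectively. By the definition of $\mathcal Q$, we have $a\le\zeta$ and $a+\nu+\beta+\gamma\le3\zeta$. Therefore
$$9a+\nu+2\beta+2\gamma\le13\zeta.$$
Each vertex of $\Omega$ lies in six triples and four pairs. Summing (2) and (3) thus gives
$$6d\ge10+10\zeta-2\beta,\qquad |D\cap M|\ge4d-10+10\zeta-8a-2\gamma.\tag{5}$$
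Consequently
$$5\ge|D_0|\ge d+|D\cap M|-a-\nu\ge5d-10-3\zeta+2\beta\ge7\zeta-d.\tag{6}$$
As $d\le5$, this forces $\zeta=1$. Then $\beta\le3$, so (5) gives $d\ge3$. Now (6) gives $5d+2\beta\le18$, so $d=3$ and $\beta\le1$.

Since $d=3$, three triples $T$ satisfy $|D\cap T|=1$. By (2), each of them has $\zeta(U_T)\ge1$. So $\beta\ge3$, a contradiction. ∎

## 4. Unbounded multiplicities: proof of Theorem 2

### 4.1. Realising a system of inequalities

Consider a finite indexed family of pairs $(N_j,P_j)$ of disjoint subsets of a set $V$. We call these pairs *rows* and the sets $P_j$ *pools*. Put
$$F(y)=\bigcup\{N_j:y\in P_j\},$$
and write $x\to y$ if $x\in F(y)$. Let $H$ be the complete graph on $V$ with all edges $xy$ with $x\to y$ deleted. In particular, $H$ has no edge between $N_j$ and $P_j$.

**Lemma 5.** Let $1\le r\le|V|$ and $\eta=r/2500$. Suppose that:

- **(a)** every vertex lies in $N_j$ for at most two indices $j$, and $|N_j|\le0.6r$ for all $j$;
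- **(b)** $|N_i\cup N_j|+|P_i\cap P_j|<r$ and $|P_i\cap P_j|\le\eta$ for all $i\ne j$;
- **(c)** $|F(y)\cap P_j|\le\eta$ for all $y$ and $j$;
- **(d)** $|F(y)\cap N_j|\le\eta$ whenever $y\notin P_j$.

Let $\mathcal Q$ consist of all cliques of $H$ with at most three vertices. Then there is a family $\mathcal C$ of non-empty connected sets satisfying (C1) and (C2), such that every subset of a pool with at least $r/100$ vertices contains a member of $\mathcal C$.

*Proof.* Call a connected set *focused* if it lies in a pool and has at least $r/200$ vertices. Call a connected set *spread* if it has at least $0.96r$ vertices, meets every pool in fewer than $r/100$ vertices, and lies in no set $N_i\cup N_j$. Let $\mathcal C$ consist of the focused sets and the spread sets.

We use the following observation. If a non-empty set $R$ spans at most $\Delta|R|$ arrows, then $H[R]$ has a component with at least $|R|-2\Delta$ vertices. Indeed, if the largest component has $|R|-x$ vertices, then every vertex has at least $x$ non-neighbours in $R$, so $x|R|/2\le\Delta|R|$.

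By (c) and this observation, a subset of a pool with at least $r/100$ vertices contains a connected set of size at least $r/100-2\eta\ge r/200$. That set is focused.

*Proof of (C1).* Let $|R|=r$. We may assume that $R$ meets every pool in fewer than $r/100$ vertices. By (a), each vertex sends at most $r/50$ arrows into $R$. So $H[R]$ has a component $C$ with $|C|\ge0.96r$. We claim that $C$ is spread.

Suppose that $C\subseteq N_i\cup N_j$. By (a), $i\ne j$, and each of $N_i,N_j$ contains at least $0.36r$ vertices of $C$. A vertex $y\in R\setminus C$ has no neighbour in $C$, so $F(y)$ contains all but at most $r/50$ vertices of $C$. By (d), $y\in P_i\cap P_j$. Thus $R\subseteq N_i\cup N_j\cup(P_i\cap P_j)$, contradicting (b).

*Proof of (C2).* Let $C_1,C_2,C_3\in\mathcal C$. If $C_a$ is focused, fix an index $j_a$ with $C_a\subseteq P_{j_a}$ and put $C_a'=C_a$. If $C_a$ is spread, obtain $C_a'$ from it by deleting $N_{j_s}$ for every $s$ with $C_s$ focused. At most two such sets are deleted, so $C_a'\ne\emptyset$.

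Choose $x_a\in C_a'$ uniformly and independently. For $a\ne s$ we bound the probability that $x_a\to x_s$.

- Suppose $C_a$ is focused. Conditioning on $x_s$ and using (c) gives the bound $\eta/(r/200)=0.08$.
- Suppose $C_a$ is spread and $C_s$ is focused. Condition on $x_a$. Its arrows end in at most two pools, whose indices differ from $j_s$. By (b), the probability is at most $2\eta/(r/200)=0.16$.
- Suppose both are spread. Then at most one of the three sets is focused, so $|C_s'|\ge0.36r$. Since $x_a$ sends at most $r/50$ arrows into $C_s$, the probability is at most $1/18$.

There are six ordered pairs $(a,s)$, and $6\cdot0.16<1$. So for some choice there is no arrow among $x_1,x_2,x_3$, and these vertices form the required clique. ∎

### 4.2. The construction

We build three types of rows that pass lower bounds on average weights around a cycle. Two types lose only $O(t/q)$, where $q$ is a large parameter. The remaining type gains a constant, because the weights are integers.

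Put $c=2^{11}$. Let $q$ be the least power of $2$ with $q\ge160c^2t$, and put $m=q^2/2$. We first describe a system of *points*, each of which will later be replaced by $b$ vertices.

**The core $\Omega$.** Take two points labelled $\{i,i'\}$ for every unordered pair of distinct $i,i'\in\mathbb Z_m$. Take four points labelled $\{i,i\}$ for every $i\in\mathbb Z_m$. A point labelled $\{i,i'\}$ has *colour* $i+i'\bmod c$; note that $c$ divides $m$.

Let $\Omega_g$ be the set of points of colour $g$. Let $E_i$ be the set of points whose label contains $i$. Then
$$|E_i|=q^2+2,\qquad|E_i\cap E_{i'}|=2\ \ (i\ne i'),\qquad \frac{q^2}c\le|E_i\cap\Omega_g|\le\frac{q^2}c+2.\tag{7}$$
In particular, $|\Omega_g|\ge mq^2/(2c)\ge q^2+3$.

**The gadgets.** Let $\mathcal F$ be the set of the $q^3$ polynomials of degree at most $2$ over $\mathbb F_q$. Put two polynomials in the same *class* if they differ by a constant, and number the $q^2$ classes by $\mathbb Z_{q^2}$.

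Define a digraph on $\mathcal F$ with an arc from $f$ to $f'$ whenever
$$\operatorname{class}(f')-\operatorname{class}(f)\in\{1,\dots,q-1\}.$$
All its in-degrees and out-degrees equal $q^2-q$.

For each colour $g\in\mathbb Z_c$, take the following disjoint sets of new points.

- A copy $\Lambda_g$ of $\mathbb F_q^2$. Let $L_{g,f}\subseteq\Lambda_g$ be the graph of the polynomial $f$.
- A copy $Y_g$ of the arc set of the digraph. Let $Y^+_{g,f}$ and $Y^-_{g,f}$ be the sets of arcs leaving and entering $f$.
- For each $f\in\mathcal F$, a set $M_{g,f}$ of $q$ points and a set $U_{g,f}$ of three points.

For $i\in\mathbb Z_m$, let $W_{g,i}$ be the union of the sets $M_{g,f}$ with $f$ in class $2i$ or $2i+1$. It has $2q^2$ points. Put $W_i=\bigcup_gW_{g,i}$.

**The rows.**

| Type | Index | $N$ | Pool |
|---|---|---|---|
| I | $i$ | $E_i$ | $W_i$ |
| II | $g$ | $\Lambda_g$ | $\Omega_g$ |
| III | $(g,f)$ | $M_{g,f}\cup Y^+_{g,f}$ | $L_{g,f}\cup Y^-_{g,f}\cup U_{g,f}$ |

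The sets $N$ have $q^2+2$ points in type I and $q^2$ points in types II and III. Each pool of type III has $q^2+3$ points. In total there are at most $2cq^5$ points.

Now replace every point by $b$ vertices, keeping the names of all sets. All sizes above are thereby multiplied by $b$. Put
$$r=(2q^2+2)b+1,\qquad\rho=(2q^2+3)b,\qquad C_0=2c(320c^2)^5.$$
Since $k\ge C_0t^5b\ge2cq^5b$, we can add vertices that lie in no row to obtain a set $V$ with $|V|=k+\rho-1$.

**The hypotheses of Lemma 5.** We count in points, noting that $\eta/b\ge q^2/1250$. Condition (a) is clear.

For (b), distinct pools are disjoint unless both are of type III. In that case they share at most two points, since distinct polynomials in $\mathcal F$ agree at most twice. Together with (7), this shows that $|N_i\cup N_j|+|P_i\cap P_j|$ is at most $2q^2+2$ points for any two distinct rows.

For (c), there are three cases in which $F(y)$ is non-empty.

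- If $y\in W_i$, then $F(y)=E_i$. This meets each pool in at most $q^2/c+2$ points.
- If $y\in\Omega_g$, then $F(y)=\Lambda_g$. This meets each pool in at most $q$ points.
- If $y$ lies in a pool of type III, then $F(y)$ is a union of sets $M_{g,f}\cup Y^+_{g,f}$ with $g$ fixed and at most one $f$ from each class. It meets a pool of type I in at most $2q$ points, no pool of type II, and a pool of type III in at most $q-1$ points.

All these bounds are at most $q^2/1250$.

For (d), the sets $N_j$ are pairwise disjoint except for the $E_i$, and each vertex lies in at most one $W_i$. So $F(y)\cap N_j$ has at most two points when $y\notin P_j$.

Lemmas 5 and 4 now give a graph $G$ with a tangle of order $|V|-r+1=k+b-1$. Let $\tau$ be the $k$-tangle formed by its separations of order less than $k$.

### 4.3. Small integer weights do not induce the tangle

Suppose that $w\colon V(G)\to\{0,\dots,t\}$ induces $\tau$. Since $|V|-\rho=k-1$ and $\rho-|N_j|\ge r/100$, inequality (1) gives
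$$w(P)+2\zeta(P)-\zeta>w(N_j)\qquad\text{whenever }P\subseteq P_j\text{ and }|P|=\rho-|N_j|.\tag{8}$$
Note that $2\zeta(P)-\zeta\le\zeta$ always holds.

**Step 1: rows of type III.** Let $\alpha_g$ be the average weight on $\Lambda_g$. Let $\omega_g$ be the average weight on $\bigcup_iW_{g,i}$, a set of $q^4b$ vertices.

Fix $g$ and sum (8) over the $q^3$ rows $(g,f)$, with $P$ the whole pool. The weight of $Y_g$ appears once on each side and cancels. Each vertex of $\Lambda_g$ lies in exactly $q^2$ of these pools, and no vertex lies in more. As vertices of $Z$ have degree at most $3$, the terms $2\zeta(P)-\zeta$ sum to at most $(6q^2-q^3)\zeta\le-q^3\zeta/2$. Hence
$$q^4b\,\alpha_g+3q^3bt-q^3\zeta/2>q^4b\,\omega_g.$$
It follows that
$$\omega_g<\alpha_g+3t/q\qquad\text{and}\qquad\zeta\le4qbt.\tag{9}$$
Choose $g_0$ minimising $\alpha_g$. Put $\alpha=\alpha_{g_0}$, $\omega=\omega_{g_0}$ and $\mu=\max(0,\alpha-5t/q)$. Then
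$$\omega<\mu+8t/q.\tag{10}$$

**Step 2: rows of type II.** Put $p=(q^2+3)b$. By (8) and (9), the $p$ lightest vertices of $\Omega_g$ have total weight at least
$$q^2b\alpha-\zeta\ge p\alpha-3bt-4qbt\ge p(\alpha-5t/q).$$
Their total weight is also non-negative, so it is at least $p\mu$. Let $\ell_g$ be the largest weight among these $p$ vertices. Then $\ell_g\ge\mu$. Put $\Delta=\max_g(\ell_g-\mu)$.

Define the *deficit* of $v\in\Omega_g$ to be $\max(0,\ell_g-w(v))$. Only the $p$ lightest vertices can have positive deficit, so the total deficit of $\Omega_g$ is at most $p(\ell_g-\mu)\le p\Delta$.

Let $\delta_i$ be the total deficit of $E_i$. Each vertex lies in at most two sets $E_i$, so
$$\frac1m\sum_i\delta_i\le\frac{2cp\Delta}m\le5cb\Delta.\tag{11}$$
By the definition of deficit,
$$w(E_i)\ge\sum_g\ell_g\,|E_i\cap\Omega_g|-\delta_i.\tag{12}$$

**Step 3: rows of type I.** Put $u=(q^2+1)b$. Let $R_i$ consist of the $u$ lightest vertices of $W_{g_0,i}$, and put $\theta_i=2\zeta(R_i)-\zeta$. Let $\sigma_i$ be the average weight on $W_{g_0,i}$, so that $\omega$ is the mean of the $\sigma_i$. By (8),
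$$u\sigma_i\ge w(R_i)>w(E_i)-\theta_i.\tag{13}$$
The sets $R_i$ are disjoint, so $\sum_i\zeta(R_i)\le3\zeta$. Therefore $\sum_i\theta_i\le0$, and $\theta_i>0$ for at most five indices $i$.

By (7) and (12), we have $w(E_i)\ge\mu u+\Delta q^2b/c-\delta_i$. Averaging (13) and using (11) gives
$$\omega\ge\mu+\Delta\,\frac{q^2/c-5c}{q^2+1}\ge\mu+\frac\Delta{2c}.$$
With (10), this yields $\Delta<16ct/q\le1/(10c)$.

**Step 4: the gain from integrality.** The $\ell_g$ are integers in $[\mu,\mu+\Delta]$, so they all equal one integer $\lambda\ge\mu$. Now (11) and (12) give
$$\frac1m\sum_i\delta_i\le\frac b2,\qquad w(E_i)\ge\lambda u+\lambda b-\delta_i.\tag{14}$$
Call $i$ *good* if $\delta_i\le b$ and $\theta_i\le0$. At least $m/2-5\ge m/3$ indices are good.

If $i$ is good, then $w(E_i)\ge\lambda u$. This follows from (14) when $\lambda\ge1$ and is trivial when $\lambda=0$. By (13), $w(R_i)>\lambda u$, so some vertex of $R_i$ has weight at least $\lambda+1$. Hence all $(q^2-1)b$ vertices of $W_{g_0,i}\setminus R_i$ have weight at least $\lambda+1$. It follows that $\sigma_i\ge\lambda+1/3$.

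For every $i$, good or not, (13) and (14) give $\sigma_i\ge\lambda-(\delta_i+\zeta)/u$. Averaging over all $i$, we obtain
$$\omega\ge\lambda+\frac19-\frac{b/2+4qbt}u\ge\mu+\frac19-\frac{5t}q.$$
Since $13t/q<1/9$, this contradicts (10). ∎

## 5. Polynomially many votes suffice: proof of Theorem 3

Order separations by setting $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. A non-negative function induces a tangle as soon as it satisfies $w(A)<w(B)$ for the maximal elements of the tangle. We need two standard facts about these elements.

**Lemma 6.** If $(A,B)$ is maximal in a $K$-tangle, then $|A\cap B|=K-1$, and $B\setminus A$ is the vertex set of a component of $G-(A\cap B)$.

*Proof.* Since $A\ne V(G)$, there is a vertex $v\in B\setminus A$. If $|A\cap B|<K-1$, then maximality puts $(B,A\cup\{v\})$ in the tangle. This is impossible because $G[A]\cup G[B]=G$.

Suppose that $B\setminus A$ splits into non-empty sets $C_1,C_2$ with no edge between them. By maximality, the tangle contains $(B\setminus C_i,A\cup C_i)$ for $i=1,2$. But $G[A]\cup G[B\setminus C_1]\cup G[B\setminus C_2]=G$, a contradiction. ∎

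### 5.1. Real weights with a linear margin

The next lemma is a quantitative strengthening of the theorem of Elbracht, Kneip and Teegen [5]. It builds on their idea of counting how two separations divide each other's separators.

**Lemma 7.** For every $K$-tangle $\tau$ in $G$ there is a function $w\colon V(G)\to[0,2]$ with $K\le w(V(G))\le2K$ and
$$w(B)-w(A)\ge K-|A\cap B|\qquad\text{for all }(A,B)\in\tau.$$

*Proof.* For $s=(A,B)$, write $S_s=A\cap B$, $|s|=|S_s|$ and $\chi_s=\mathbf 1_B-\mathbf 1_A$. For $s'=(A',B')$, let $s\vee s'$ be the separation $(A\cup A',B\cap B')$. Checking the contribution of each vertex gives
$$\chi_s(S_{s'})+\chi_{s'}(S_s)=2|s\vee s'|-|s|-|s'|.\tag{15}$$

For each maximal $s'=(A',B')\in\tau$, fix $v_{s'}\in B'\setminus A'$ and put $T_{s'}=S_{s'}\cup\{v_{s'}\}$. We claim that
$$\chi_s(T_{s'})+\chi_{s'}(S_s)\ge K-|s|\qquad\text{for all }s\in\tau.\tag{16}$$
Recall that $|s'|=K-1$. If $s\le s'$, then (15) equals $K-1-|s|$, and $\chi_s(v_{s'})=1$.

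Otherwise $s\vee s'\notin\tau$, by maximality. Its inverse is not in $\tau$ either, since $G[A]\cup G[A']\cup G[B\cap B']=G$. So $|s\vee s'|\ge K$, and (15) is at least $K+1-|s|$. As $\chi_s(v_{s'})\ge-1$, this proves (16).

For each $s\in\tau$, fix a maximal $s^*\in\tau$ with $s\le s^*$. Then $\chi_s\ge\chi_{s^*}$ pointwise. Let $\mathcal W$ be the polytope of functions $V(G)\to[0,2]$ of total weight at most $2K$.

Given any probability distribution on $\tau$, draw $s_1,s_2$ independently from it and put
$$w=\mathbb E\big[\mathbf 1_{T_{s_2^*}}+\mathbf 1_{S_{s_2}}\big]\in\mathcal W.$$
Exchanging $s_1$ and $s_2$ in the second term, and then using $\chi_{s_2}\ge\chi_{s_2^*}$ and (16), gives
$$\mathbb E\langle\chi_{s_1},w\rangle=\mathbb E\big[\chi_{s_1}(T_{s_2^*})+\chi_{s_2}(S_{s_1})\big]\ge K-\mathbb E|s_1|.$$
By the minimax theorem, a single $w\in\mathcal W$ satisfies $\langle\chi_s,w\rangle\ge K-|s|$ for all $s\in\tau$. Taking $s=(\emptyset,V(G))$ shows that its total weight is at least $K$. ∎

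### 5.2. Sampling

A set $Y$ is *shattered* by a family $\mathcal S$ if every subset of $Y$ is a *trace* $Y\cap C$ with $C\in\mathcal S$. The *VC-dimension* of $\mathcal S$ is the largest size of a shattered set. We use two classical results.

**Gallai's theorem** [8]. Let $Y\subseteq V(G)$, and call a path with two distinct ends in $Y$ a *$Y$-path*. Then $G$ has $k$ vertex-disjoint $Y$-paths, or some set of at most $2k-2$ vertices meets every $Y$-path.

**The sampling theorem** [9, 12]. There is an absolute constant $C_1$ with the following property. Let $\mathcal S$ be a family of subsets of a finite set, of VC-dimension at most $D$, where $D\ge1$. Let $\pi$ be a probability measure on that set, and let $0<\gamma<1$. Draw $n\ge C_1D/\gamma^2$ independent samples from $\pi$. Then, with probability at least $1/2$, every $C\in\mathcal S$ contains a fraction of the samples that is within $\gamma$ of $\pi(C)$.

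The next lemma is essentially due to Feige and Mahdian [6]. We include a proof.

**Lemma 8.** Let $\mathcal S_k$ consist of all sets $S\subseteq V(G)$ with $|S|<k$, together with the vertex sets of all components of $G-S$ for such $S$. Then $\mathcal S_k$ has VC-dimension less than $10k$.

*Proof.* Suppose that a set $Y$ of size $10k$ is shattered.

If there are $k$ disjoint $Y$-paths, choose one end of each. These $k$ vertices must form the trace of a component of some $G-S$ with $|S|<k$. Then $S$ meets all $k$ paths, which is impossible.

So some set $U$ with $|U|\le2k-2$ meets every $Y$-path. The vertices $y\in Y\setminus U$ then lie in distinct components $D_y$ of $G-U$. For $J\subseteq U$, put
$$Y_J=(Y\cap J)\cup\{y\in Y\setminus U:D_y\text{ has a neighbour in }J\}.$$

Let $C$ be a component of $G-S$, where $|S|<k$. Suppose first that $C$ meets $U$. If $D_y$ avoids $S$, then $y\in C$ if and only if $D_y$ has a neighbour in $C\cap U$. Hence $C\cap Y$ differs from $Y_{C\cap U}$ in fewer than $k$ vertices. If instead $C$ avoids $U$, then $|C\cap Y|\le1$. Also $|S\cap Y|<k$, and $Y_\emptyset=\emptyset$.

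Thus every trace differs from some $Y_J$ in at most $k$ vertices. The number of traces is therefore at most
$$2^{2k}\sum_{i\le k}\binom{10k}i\le(40e)^k<2^{10k},$$
a contradiction. ∎

*Proof of Theorem 3.* Let $\tau$ be a $k$-tangle that extends to order $K=k+b-1$. Put $\varepsilon=b/K$, and note that $k\le K<2k$. Apply Lemma 7 to the extension and normalise the resulting function. This gives a probability measure $\pi$ on $V(G)$ with
$$\pi(v)\le2/K\ \text{ for all }v,\qquad\pi(B)-\pi(A)\ge\varepsilon/2\ \text{ for all }(A,B)\in\tau.$$

Let $C_2=\max(9,1440C_1)$. Draw $n=\lceil C_2K/\varepsilon^2\rceil$ independent samples from $\pi$, and let $x(v)$ be the number of times $v$ is drawn. By Lemma 8 and the sampling theorem, with probability at least $1/2$ we have $|x(C)/n-\pi(C)|\le\varepsilon/12$ for all $C\in\mathcal S_k$.

If $(A,B)$ is maximal in $\tau$, then $B\setminus A$ and $A\cap B$ lie in $\mathcal S_k$, by Lemma 6. Moreover,
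$$\pi(B)-\pi(A)=2\pi(B\setminus A)+\pi(A\cap B)-1,$$
and the same identity holds for $x/n$. So with probability at least $1/2$,
$$x(B)-x(A)\ge n\varepsilon/4>2K\qquad\text{for all maximal }(A,B)\in\tau.\tag{17}$$

It remains to bound the multiplicities. Put $h=\lceil2n/K\rceil$, so that $\mathbb Ex(v)\le h$ for all $v$. Then
$$\max(0,x(v)-2h)\le\frac{(x(v)-\mathbb Ex(v))^2}h.$$
The variances of the $x(v)$ sum to at most $n$. Hence $\sum_v\max(0,x(v)-2h)$ has expectation at most $n/h\le K/2$. By Markov's inequality, this sum is at most $2K$ with probability at least $3/4$.

Choose a sample satisfying both this bound and (17), and put $w(v)=\min(x(v),2h)$. The truncation removes total weight at most $2K$, so $w$ induces $\tau$. Its maximum value is at most $2h=O((k/b)^2)$, and its total weight is at most $n=O(k^3/b^2)$. ∎

## 6. Remaining questions

We have not optimised the constants. The least order of a graph tangle that no vertex set induces lies between $4$ and $70$. Theorems 2 and 3 show that $t(k,b)$ grows polynomially in $k/b$, but leave the exponent between $1/5$ and $2$. Our graphs contain large cliques, so the construction does not settle the problem for planar graphs.

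## References

1. S. Albrechtsen, H. von Bergen, R. W. Jacobs, P. Knappe and P. Wollan, *On vertex sets inducing tangles*, arXiv:2411.13656.
2. R. Diestel, C. Elbracht and R. W. Jacobs, *Point sets and functions inducing tangles of set separations*, J. Comb. 15 (2024), 283–306.
3. R. Diestel, F. Hundertmark and S. Lemanczyk, *Profiles of separations: in graphs, matroids, and beyond*, Combinatorica 39 (2019), 37–75.
4. C. Elbracht, *Tangles determined by majority vote*, Master's thesis, Universität Hamburg, 2017.
5. C. Elbracht, J. L. Kneip and M. Teegen, *Tangles are decided by weighted vertex sets*, Advances in Combinatorics 2020:9.
6. U. Feige and M. Mahdian, *Finding small balanced separators*, Proc. STOC 2006.
7. E. Fluck, *Tangles and hierarchical clustering*, arXiv:2203.08731.
8. T. Gallai, *Maximum-Minimum Sätze und verallgemeinerte Faktoren von Graphen*, Acta Math. Acad. Sci. Hungar. 12 (1961), 131–173.
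9. Y. Li, P. M. Long and A. Srinivasan, *Improved bounds on the sample complexity of learning*, J. Comput. System Sci. 62 (2001), 516–527.
10. N. Robertson and P. D. Seymour, *Graph minors. X. Obstructions to tree-decomposition*, J. Combin. Theory Ser. B 52 (1991), 153–190.
11. A. Seibt, *Witnessing and guiding sets of tangles*, arXiv:2507.04394.
12. M. Talagrand, *Sharper bounds for Gaussian and empirical processes*, Ann. Probab. 22 (1994), 28–76.
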